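\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\gir}{\mathrm{GIR}}
\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\hull}[1]{\langle #1 \rangle}

\floatname{algorithm}{Mechanism}

\begin{document}

\title{Collusion-Proof Fair Division at a Logarithmic Cost}
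\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study deterministic mechanisms without money that allocate $m$ indivisible goods to $n$ agents who may collude.
The best known truthful mechanism guarantees only a $\Theta(1/(m-n))$ fraction of the \emph{maximin share (MMS)}, and it has been open whether discarding goods allows more.
When truthfulness is relaxed, the \emph{group incentive ratio (GIR)} of Round-Robin against $c$ colluders is $c+1$, and Huang, Tao, Yang, and Zhou conjectured that the GIR of every reasonably fair mechanism grows with $c$.

We address both questions with an auction in which agents compete by asking for fewer goods.
For $m \geq n$, let $L = 1+\lceil \log_2(m/n)\rceil$.
Our first mechanism may discard goods.
It is \emph{envy-free up to one good (EF1)} and weakly group strategyproof, so its GIR is $1$ for every $c$.
It gives each subadditive agent a $1/(nL)$ fraction of her value for all but at most $n-1$ goods, and hence of her MMS.
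For any fixed $n$, this improves the truthful MMS guarantee from $\Theta(1/m)$ to $\Omega(1/\log m)$.
Our second mechanism allocates every good, is $\frac12$-EF1 for additive valuations, and has GIR at most $L$ whatever the coalition size.
Both mechanisms run in polynomial time.
\end{abstract}

\section{Introduction}

In the fair division of indivisible goods, $m$ goods are to be shared among $n$ agents, and no payments are allowed.
Two kinds of fairness are standard.
An allocation is \emph{envy-free up to one good (EF1)} if no agent prefers another bundle to her own once a suitable good is removed from that bundle~\cite{LMMS04,Bud11}.
The \emph{maximin share (MMS)} of an agent is the value she can secure by splitting the goods into $n$ bundles and taking the worst~\cite{Bud11}.
For known additive valuations, both EF1 and a constant fraction of the MMS are easy to achieve.

The situation changes when agents can misreport.
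The best published guarantee for a deterministic truthful mechanism is a $1/\lfloor (m-n+2)/2\rfloor$ fraction of the MMS.
It is attained by letting $n-1$ agents pick one good each and giving the rest to the last agent~\cite{ABM16}.
This bound is optimal for two agents if all goods must be allocated~\cite{ABCM17}.
Babaioff and Manaker Morag~\cite{BM25} pointed out that a mechanism might do better by throwing goods away, even with two agents.
They ruled this out for mechanisms that are non-bossy and neutral, and showed that such a mechanism, if truthful and EF1, hands out at most $n+1$ goods on additive profiles without ties.
They left open what happens without these two assumptions.

A different response is to relax truthfulness and bound the factor that an agent can gain by lying.
This factor, the \emph{incentive ratio}, equals $2$ for Round-Robin (RR), which is EF1~\cite{XL20,TY24}.
Huang, Tao, Yang, and Zhou~\cite{HTYZ25} extended the notion to coalitions.
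Their \emph{group incentive ratio (GIR)} is the largest factor that all members of a coalition of at most $c$ agents can gain at once.
They proved that Maximum Nash Welfare has GIR $2$ for divisible goods, whereas RR has GIR $c+1$.
Since RR was the only fair mechanism for indivisible goods known to have a bounded incentive ratio, they conjectured that every reasonably fair mechanism for indivisible goods has a GIR that grows with the coalition size.

Both lines of work suggest that, for indivisible goods, a deterministic mechanism must give up a polynomial factor in either fairness or incentives.
We show that a logarithmic factor is enough.

\subsection{Our Contributions}

Throughout the paper, let
\[
    h := \max\{0, \lceil \log_2(m/n)\rceil\}
    \qquad\text{and}\qquad
    L := h+1 .
\]
We give two mechanisms based on the same auction.
The first is exactly collusion-proof and loses the factor $L$ in value.
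The second allocates every good and loses the factor $L$ in incentives.
Table~\ref{tab:results} compares them with earlier mechanisms.

\begin{table}[t]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
Mechanism & Complete & Envy & Fraction of MMS & $\gir(c)$ \\ \midrule
Serial picking~\cite{ABM16} & yes & no guarantee & $1/\lfloor (m-n+2)/2\rfloor$ & $1$ \\
Round-Robin~\cite{HTYZ25} & yes & EF1 & $1/n$ & $c+1$ \\ \midrule
Prefix Auction (Theorem~\ref{thm:partial}) & no & EF1 & $1/(nL)$ & $1$ \\
Completed Auction (Theorem~\ref{thm:complete}) & yes & $\frac12$-EF1 & $1/(2n-1)$ & at most $L$ \\ \bottomrule
\end{tabular}
\caption{Deterministic mechanisms for additive valuations and $m \geq n$, where $L = 1+\lceil\log_2(m/n)\rceil$. The entry $c+1$ is the worst case over all $n$ and $m$.}
\label{tab:results}
\end{table}

Our first mechanism, the \emph{Prefix Auction}, may leave goods unallocated.
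For arbitrary monotone valuations it is EF1, and no coalition of any size can make all of its members strictly better off (Theorem~\ref{thm:partial}).
Discarding makes these two properties trivial on their own, so the substance lies in the value that the agents keep.
Every subadditive agent $a$ receives at least
\[
    \frac{1}{L}\cdot\frac{v_a([m]\setminus H_a)}{n}
\]
for some set $H_a$ of at most $n-1$ goods.
This is a $1/L$ fraction of her proportional share after $n-1$ goods are set aside, and it implies a $1/(nL)$ fraction of her MMS (Corollary~\ref{cor:shares}).

The MMS guarantee improves on the previous one for every $n$ as soon as $m\geq 11n$, and the improvement is exponential in $m/n$.
For two agents it is $1/(2\lceil\log_2 m\rceil)$, while no truthful mechanism that allocates all goods can beat $1/\lfloor m/2\rfloor$~\cite{ABCM17}.
So discarding goods does help, and the bounds of~\cite{BM25} do not extend to all truthful mechanisms.
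To our knowledge, this is the first deterministic truthful mechanism for unrestricted additive valuations whose share guarantee decays more slowly than $1/m$.

Our second mechanism, the \emph{Completed Auction}, works in the model of~\cite{HTYZ25}, where valuations are additive and every good must be allocated.
It is $\frac12$-EF1, and its GIR is at most $L$ for every coalition size (Theorem~\ref{thm:complete}).
With $m=n^2$ goods, for instance, its GIR is at most $1+\lceil\log_2 n\rceil$, while that of RR is at least $n/3$ (Proposition~\ref{prop:rr}).
A variant has the same GIR bound and is $\frac15$-EF1 for all subadditive valuations (Theorem~\ref{thm:subadditive}).

These results bear on the conjecture of~\cite{HTYZ25} as follows.
If goods may be discarded, the GIR need not grow at all, even under exact EF1 and a logarithmic share guarantee.
If all goods must be allocated, a lower bound of $R$ for $\frac12$-EF1 mechanisms requires $m/n$ to be exponential in $R$, however large the coalition.
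We do not settle the case of complete and exactly EF1 allocations, and we make no claim about the strong group incentive ratio, which is the subject of the other half of the conjecture.

The auction uses goods in place of money.
We put the goods on a line, and agents bid for intervals in decreasing order of value.
When two bids clash, the one that asks for fewer goods wins.
An agent who envied a winning interval even without its last good could therefore outbid it, which gives EF1.
We define clashes through the dyadic tree on the line, and this has two effects.
First, a new bid never displaces more than one winner, which is what makes deferred acceptance resistant to coalitions.
Second, the goods that no winner blocks form at most $nh$ dyadic intervals, and nobody prefers any of them to her own interval.
Discarding these intervals costs a factor $L$ in value, and distributing them costs a factor $L$ in incentives.

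\subsection{Related Work}

The barriers of~\cite{ABCM17,BM25} have led to mechanisms that are randomized and truthful only in expectation.
Bu and Tao~\cite{BT25} obtain EF1 in every outcome for two agents, and relaxations of EF1 for more agents.
Babaioff, Feige, and Manaker Morag~\cite{BFM26} guarantee an $\Omega(1/\log n)$ fraction of the MMS in every outcome, and Ma, Tao, and Wang~\cite{MTW26} raise this to a constant.
These share guarantees are stronger than ours, but the incentives rely on randomness and on risk-neutral agents.
Deterministic truthful mechanisms with strong fairness are known for binary marginal values~\cite{HPPS20,BEF21}.
For chores, Aziz, Li, and Wu~\cite{ALW24} obtain a deterministic truthful $O(\log(m/n))$-approximation of the MMS by a sequential picking rule.

Tao and Yang~\cite{TY24} study incentive ratios beyond additive valuations.
For submodular valuations they show that RR is $\frac12$-EF1 and has incentive ratio $n$.
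Disposal has been used to obtain truthfulness for divisible goods~\cite{CGG13} and for cake cutting with piecewise-uniform valuations~\cite{CLPP13}.
Trimming a contested piece and leaving the trimmings unallocated is a standard way to remove envy in cake cutting~\cite{SHA16}.

Our auction is a form of deferred acceptance~\cite{GS62}.
Dubins and Freedman~\cite{DF81} proved that no coalition of proposers can all gain in that algorithm.
Hatfield and Kojima~\cite{HK09} extended this to matching with contracts under the substitutes condition and the law of aggregate demand of Hatfield and Milgrom~\cite{HM05}.
Our clash rule is designed to have these two properties, and the incentive guarantee of the Prefix Auction follows their principle.
We need a stronger statement that also covers unallocated intervals, and we prove it directly by the last-proposal argument used for the blocking lemma~\cite{GS85}.
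What is new here is the dyadic clash rule and the fairness guarantees that it yields.

\section{Preliminaries}
\label{sec:prelim}

The agents are $[n]=\{1,\ldots,n\}$ with $n\geq2$, and the goods are $[m]$.
Agent $a$ has a \emph{valuation} $v_a:2^{[m]}\to\mathbb{R}_{\geq0}$, which is monotone and satisfies $v_a(\emptyset)=0$.
It is \emph{subadditive} if $v_a(S\cup T)\leq v_a(S)+v_a(T)$ for all $S$ and $T$, and \emph{additive} if equality holds whenever $S$ and $T$ are disjoint.
We write $\bfv=(v_1,\ldots,v_n)$ for a profile.

\paragraph{Allocations and fairness.}
An \emph{allocation} $A=(A_1,\ldots,A_n)$ consists of pairwise disjoint sets of goods.
It is \emph{complete} if their union is $[m]$.
It is \emph{$\alpha$-EF1} if for all agents $a\neq b$ with $A_b\neq\emptyset$, some $g\in A_b$ satisfies $v_a(A_a)\geq\alpha\cdot v_a(A_b\setminus\{g\})$.
EF1 means $1$-EF1.
The \emph{1-out-of-$d$ maximin share} of agent $a$ is
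\[
    \mms_a^d := \max_{(P_1,\ldots,P_d)}\ \min_{k\in[d]} v_a(P_k),
\]
where the maximum is over partitions of $[m]$ into $d$ possibly empty parts.
Her MMS is $\mms_a^n$.

\paragraph{Mechanisms.}
A \emph{mechanism} $\calM$ deterministically maps each reported profile to an allocation, and $\calM_a(\bfv)$ is the bundle of agent $a$.
It has a fairness property if its output always has that property with respect to the reports.

\paragraph{Padding.}
We assume that $m=n2^h$, and in particular that $m\geq n$.
Otherwise, the mechanism appends $n2^h-m$ dummy goods, extends each report by $v_a(S):=v_a(S\cap[m])$, and deletes the dummy goods from its output.
This changes neither $h$ nor any agent's value for any bundle, and it preserves additivity, subadditivity, and maximin shares.
It also preserves $\alpha$-EF1: if the good removed from a bundle is a dummy, then the required inequality holds with nothing removed.

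\subsection{Group Incentive Ratio}

For a nonempty coalition $C\subseteq[n]$, we write $(\bfv_C',\bfv_{-C})$ for the profile in which each $a\in C$ reports $v_a'$ and all other agents report as in $\bfv$.
We call the agents outside $C$ \emph{honest}.

\begin{definition}[Group Incentive Ratio~\cite{HTYZ25}]
    Fix $n$, $m$, and a class of valuations.
    For $c\geq1$, $\gir_{\calM}(c)$ is the least $R\geq1$ with the following property.
    For every profile $\bfv$, every nonempty $C$ with $|C|\leq c$, and every $\bfv_C'$, some $a\in C$ satisfies
    \[
        v_a(\calM_a(\bfv_C',\bfv_{-C}))\leq R\cdot v_a(\calM_a(\bfv)).
    \]
\end{definition}

The value $\gir_{\calM}(1)$ is the incentive ratio, and $\calM$ is \emph{truthful} if it equals $1$.
The mechanism is \emph{weakly group strategyproof} if $\gir_{\calM}(n)=1$.

\section{The Dyadic Auction}
\label{sec:auction}

In this section, valuations are arbitrary monotone functions.
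We define the auction, describe its outcome, and prove the incentive property on which both mechanisms rest.

\subsection{Lots and Bids}

A \emph{node} is a set $\{(k-1)2^s+1,\ldots,k2^s\}\subseteq[m]$ with integers $k\geq1$ and $0\leq s\leq h$.
Its \emph{depth} is $h-s$.
Any two nodes are nested or disjoint.
The $n$ nodes of depth $0$ are the \emph{roots}, and each node that is not a singleton has its two halves as \emph{children}.

A \emph{prefix} is a nonempty initial segment of a node.
The \emph{hull} $\hull{X}$ of a prefix $X$ is the smallest node that contains it.
Note that $X$ is an initial segment of $\hull{X}$, and that $|\hull{X}|$ is the least power of two that is at least $|X|$.
Let $\calN$ be the set of nodes and $\calP\supseteq\calN$ the set of prefixes.
We have $|\calP|\leq mL$.

The auction is run with a family of \emph{lots} $\calL$, which is either $\calN$ or $\calP$.
A \emph{bid} is a pair $(a,X)\in[n]\times\calL$, and its hull is $\hull{X}$.

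\begin{definition}
    The bid $(a,X)$ \emph{beats} the bid $(b,Y)$ if $\hull{X}\cap\hull{Y}\neq\emptyset$ and either $|X|<|Y|$, or $|X|=|Y|$ and $a<b$.
    Given a set $O$ of bids, a bid in $O$ is \emph{standing} if no bid in $O$ beats it.
\end{definition}

\begin{lemma}\label{lem:order}
    Let $O$ be a set of bids.
    \begin{enumerate}
        \item[(i)] If $(a,X)$ beats $(b,Y)$, then $\hull{X}\subseteq\hull{Y}$.
        \item[(ii)] Any bid that is beaten by a bid in $O$ is beaten by a standing bid of $O$.
        \item[(iii)] The standing bids of $O$ have pairwise disjoint hulls.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For (i), the two hulls intersect and are therefore nested, and $|X|\leq|Y|$ gives $|\hull{X}|\leq|\hull{Y}|$.

    For (ii), among the bids in $O$ that beat a given bid $(b,Y)$, take one, $(a,X)$, for which $(|X|,a)$ is lexicographically smallest.
    Suppose that $(e,Z)\in O$ beats $(a,X)$.
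    Then $\hull{Z}\subseteq\hull{X}\subseteq\hull{Y}$ by (i), and $(|Z|,e)$ is lexicographically smaller than $(|X|,a)$.
    So $(e,Z)$ also beats $(b,Y)$, contrary to the choice of $(a,X)$.

    For (iii), suppose that $(a,X)$ and $(b,Y)$ have intersecting hulls and that neither beats the other.
    Then $a=b$ and $|X|=|Y|$.
    The hulls have the same size and so coincide, and $X$ and $Y$ are the same initial segment of that hull.
    Hence the two bids are equal.
\end{proof}

The auction is given as Mechanism~\ref{alg:auction}.
Bids are never withdrawn: a bid that has been beaten stays in $O$ and can still beat later bids.

\begin{algorithm}[t]
    \caption{Dyadic Auction with lots $\calL$}
    \label{alg:auction}
    \begin{algorithmic}[1]
        \Require A profile $\bfv$
        \Ensure Lots $B_1,\ldots,B_n$
        \State Each agent $a$ ranks $\calL$ by non-increasing value $v_a$, breaking ties by a fixed order on $\calL$
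        \State $O\leftarrow\emptyset$
        \While{some agent has no standing bid in $O$}
            \State $a\leftarrow$ the smallest such agent
            \State $X\leftarrow$ the highest lot in the ranking of $a$ with $(a,X)\notin O$ \label{line:next}
            \State $O\leftarrow O\cup\{(a,X)\}$
        \EndWhile
        \State \Return the lots $B_a$ such that $(a,B_a)$ is standing in $O$
    \end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:run}
    Mechanism~\ref{alg:auction} is well defined and stops after at most $n|\calL|$ bids.
    At every moment, only the latest bid of an agent can be standing.
    At the end, the hulls $\hull{B_1},\ldots,\hull{B_n}$ are pairwise disjoint, and each agent $a$ has bid on exactly the lots that she ranks at or above $B_a$.
\end{lemma}

\begin{proof}
    Since $O$ only grows, a beaten bid stays beaten.
    An agent bids only when all of her earlier bids are beaten, so only her latest bid can be standing.

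    Suppose that Line~\ref{line:next} finds no lot for agent $a$.
    Then for every good $g$, the bid $(a,\{g\})$ is in $O$ and is not standing.
    By Lemma~\ref{lem:order}, it is beaten by a standing bid with hull $\{g\}$.
    This gives $m\geq n$ standing bids, all belonging to the other $n-1$ agents, which is impossible.

    Each iteration adds a new bid, which bounds the number of iterations.
    The hulls are disjoint by Lemma~\ref{lem:order}(iii).
    The last claim holds because each agent bids in the order of her ranking and $(a,B_a)$ is her last bid.
\end{proof}

\subsection{Structure of the Outcome}

Fix an outcome $B=(B_1,\ldots,B_n)$.
A \emph{free node} is an inclusion-maximal node that is disjoint from all of $\hull{B_1},\ldots,\hull{B_n}$.
Let $\calF(B)$ be the set of free nodes.
The free nodes and the $n$ hulls together partition $[m]$.

\begin{lemma}\label{lem:count}
    Let $d_b$ be the depth of $\hull{B_b}$. Then $|\calF(B)|\leq\sum_{b=1}^n d_b\leq nh$.
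\end{lemma}

\begin{proof}
    Let $Q$ be the set of nodes that strictly contain one of the $n$ hulls, so that $|Q|\leq\sum_b d_b$.
    Call a node \emph{exposed} if it is a root or a child of a node in $Q$.
    There are $n+2|Q|$ exposed nodes.

    Every node in $Q$ is exposed, and so is every hull.
    Every free node $D$ is exposed as well.
    Indeed, if $D$ is not a root, then by maximality its parent meets some hull.
    The parent is not contained in that hull, since $D$ is disjoint from it, so the parent strictly contains the hull.

    No free node is a hull or lies in $Q$, and no hull lies in $Q$ because the hulls are disjoint.
    Therefore $|Q|+n+|\calF(B)|\leq n+2|Q|$, that is, $|\calF(B)|\leq|Q|$.
\end{proof}

\begin{lemma}\label{lem:values}
    For all agents $a$ and $b$, we have $v_a(X)\leq v_a(B_a)$ in each of the following cases:
    \begin{enumerate}
        \item[(i)] $X$ is a free node;
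        \item[(ii)] $X$ is a lot with $\hull{X}\subseteq\hull{B_b}$ and $|X|<|B_b|$, which includes each child of $\hull{B_b}$ when $|B_b|\geq2$;
        \item[(iii)] $X=B_b$ and $a\leq b$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Suppose that $v_a(X)>v_a(B_a)$.
    By Lemma~\ref{lem:run}, the bid $(a,X)$ was submitted and is not standing at the end.
    By Lemma~\ref{lem:order}(ii), it is beaten by one of the final standing bids.
    In case (i), no final standing bid has a hull that meets $X$.
    In cases (ii) and (iii), the only one whose hull meets $\hull{X}$ is $(b,B_b)$, and it does not beat $(a,X)$.
    Each case is a contradiction.
    The remark in (ii) holds because $|B_b|>|\hull{B_b}|/2$.
\end{proof}

\subsection{Resistance to Collusion}

A coalition cannot improve the lots of all of its members.
This remains true if, after manipulating, each member may trade her lot for a free node of her own.

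\begin{theorem}\label{thm:blocking}
    Let $C$ be a nonempty coalition, and let $B$ and $B'$ be the outcomes of Mechanism~\ref{alg:auction} on $\bfv$ and on $(\bfv_C',\bfv_{-C})$, respectively.
    Let $(X_a)_{a\in C}$ be distinct lots with $X_a\in\{B_a'\}\cup\calF(B')$.
    Then $v_a(X_a)\leq v_a(B_a)$ for some $a\in C$.
\end{theorem}

\begin{proof}
    We call the two executions the \emph{truthful run} and the \emph{manipulated run}.
    Set $X_a:=B_a'$ for every honest agent $a$.
    The hulls $\hull{X_1},\ldots,\hull{X_n}$ are then pairwise disjoint.

    We first claim that no bid submitted in the manipulated run beats any $(a,X_a)$.
    If $X_a=B_a'$, this holds because $(a,B_a')$ is standing at the end of that run.
    If $X_a$ is a free node, then by Lemma~\ref{lem:order} a bid beating $(a,X_a)$ would yield a final standing bid with hull inside $X_a$, and there is none.

    Let $W$ be the set of agents $a$ who place $X_a$ strictly above $B_a$ in their truthful ranking.
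    Assume for contradiction that $v_a(X_a)>v_a(B_a)$ for all $a\in C$, so that $\emptyset\neq C\subseteq W$.
    An agent $b\notin W$ is honest, has the same ranking in both runs, and ranks $B_b'$ at or below $B_b$.
    By Lemma~\ref{lem:run}, every bid that she submits in the truthful run is also submitted in the manipulated run.
    Together with the first claim, this gives:
    \begin{equation}\label{eq:outside}
        \text{no bid submitted in the truthful run by an agent outside $W$ beats any $(a,X_a)$.}
    \end{equation}

    Consider the last bid submitted by an agent of $W$ in the truthful run.
    It is $(k,B_k)$ for some $k\in W$.
    Let $O$ be the set of bids submitted before it.
    For every $a\in W$, the bid $(a,X_a)$ lies in $O$ and is not standing in $O$.
    This is because $a$ submits $(a,B_a)$ only after $(a,X_a)$ has been submitted and beaten, and she either has already submitted $(a,B_a)$ or is about to do so.

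    By Lemma~\ref{lem:order}, for every $a\in W$ some standing bid $\sigma_a$ of $O$ beats $(a,X_a)$ and has its hull inside $\hull{X_a}$.
    These $|W|$ bids are distinct, since the hulls $\hull{X_a}$ are disjoint.
    By \eqref{eq:outside}, they all belong to agents of $W$.
    But each agent has at most one standing bid in $O$, and agent $k$ has none, because she is about to bid.
    So the agents of $W$ have at most $|W|-1$ standing bids in $O$, a contradiction.
\end{proof}

\section{Partial Allocations}
\label{sec:partial}

The \emph{Prefix Auction} runs Mechanism~\ref{alg:auction} with $\calL=\calP$, gives $B_a$ to each agent $a$, and discards the remaining goods.
It uses only the agents' values for the prefixes and runs in polynomial time.

\begin{theorem}\label{thm:partial}
    For monotone valuations, the Prefix Auction is EF1 and has $\gir(c)=1$ for every $c\geq1$.
    Moreover, for every agent $a$ with a subadditive valuation, there is a set $H_a$ of at most $a-1$ goods such that
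    \begin{equation}\label{eq:share}
        v_a(B_a)\ \geq\ \frac{v_a([m]\setminus H_a)}{nL}.
    \end{equation}
\end{theorem}

\begin{proof}
    The statement about the GIR is Theorem~\ref{thm:blocking} with $X_a=B_a'$ for all $a\in C$.

    For EF1, fix agents $a\neq b$, and let $X$ be $B_b$ without its last good.
    If $X=\emptyset$, there is nothing to prove.
    Otherwise, $X$ is a prefix with $\hull{X}\subseteq\hull{B_b}$ and $|X|<|B_b|$, and Lemma~\ref{lem:values}(ii) gives $v_a(X)\leq v_a(B_a)$.

    For \eqref{eq:share}, let $H_a$ be the union of the singleton lots $B_b$ with $b<a$.
    The set $[m]\setminus H_a$ is partitioned by the following nodes:
    \begin{itemize}
        \item the free nodes;
        \item the two children of $\hull{B_b}$, for each $b$ with $|B_b|\geq2$;
        \item the singleton lots $B_b$ with $b\geq a$.
    \end{itemize}
    By Lemma~\ref{lem:values}, agent $a$ values each of these nodes at most $v_a(B_a)$.

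    To count them, use Lemma~\ref{lem:count} to charge at most $d_b$ free nodes to each agent $b$.
    If $|B_b|\geq2$, then $d_b\leq h-1$ and $b$ contributes two further nodes.
    If $|B_b|=1$, then $d_b=h$ and $b$ contributes at most one further node.
    So there are at most $n(h+1)=nL$ nodes in total, and \eqref{eq:share} follows by subadditivity.
\end{proof}

\begin{corollary}\label{cor:shares}
    The Prefix Auction gives every subadditive agent $a$ at least $\mms_a^n/(nL)$.
    It gives every additive agent $a$ at least $\frac{d-n+1}{nL}\cdot\mms_a^d$ for each $d\geq n$, and in particular at least $\mms_a^{2n-1}/L$.
\end{corollary}

\begin{proof}
    Take a partition that attains $\mms_a^d$.
    Since $|H_a|\leq n-1$, at least $d-n+1$ of its parts avoid $H_a$.
    Hence $v_a([m]\setminus H_a)\geq\mms_a^d$ by monotonicity, and $v_a([m]\setminus H_a)\geq(d-n+1)\mms_a^d$ if $v_a$ is additive.
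    Now apply \eqref{eq:share}.
\end{proof}

The Prefix Auction depends on the order of the goods.
It is therefore not neutral, which is why the impossibility results of~\cite{BM25} do not apply to it.

\section{Complete Allocations}
\label{sec:complete}

In this section, we run Mechanism~\ref{alg:auction} with $\calL=\calN$.
Each lot is then its own hull, so the lots $B_1,\ldots,B_n$ and the free nodes partition $[m]$.

A \emph{balanced completion} is a rule that gives $B_a$ to each agent $a$ and assigns every free node as a whole to some agent, with at most $h$ free nodes per agent.
It may depend on the reports in any way.
Such rules exist by Lemma~\ref{lem:count}, and they produce complete allocations.
We first show that all of them resist collusion, and then choose fair ones.

\begin{lemma}\label{lem:completion}
    For subadditive valuations, Mechanism~\ref{alg:auction} with $\calL=\calN$ followed by any balanced completion has $\gir(c)\leq L$ for every $c\geq1$.
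\end{lemma}

\begin{proof}
    Let $B$ and $A$ be the auction outcome and the final allocation under $\bfv$, and let $B'$ and $A'$ be those under $(\bfv_C',\bfv_{-C})$.
    For $a\in C$, the bundle $A_a'$ is the union of at most $L$ nodes, namely $B_a'$ and at most $h$ members of $\calF(B')$.
    Let $X_a$ be the most valuable of these nodes according to the true valuation $v_a$.
    The nodes $X_a$ are distinct, as they lie in disjoint bundles.
    By Theorem~\ref{thm:blocking}, some $a\in C$ has $v_a(X_a)\leq v_a(B_a)$.
    For this agent,
    \[
        v_a(A_a')\leq L\cdot v_a(X_a)\leq L\cdot v_a(B_a)\leq L\cdot v_a(A_a). \qedhere
    \]
\end{proof}

\subsection{Additive Valuations}

The \emph{Completed Auction} distributes the free nodes by RR in the reverse order $n,n-1,\ldots,1$.
In her turn, an agent takes the remaining free node that she values most, with ties broken by a fixed order.
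The reverse order compensates the agents who lose ties in the auction.

\begin{theorem}\label{thm:complete}
    For additive valuations, the Completed Auction runs in polynomial time, returns a complete $\frac12$-EF1 allocation, and has $\gir(c)\leq L$ for every $c\geq1$.
\end{theorem}

\begin{proof}
    The running time follows from Lemma~\ref{lem:run}.
    Each agent takes at most $\lceil|\calF(B)|/n\rceil\leq h$ free nodes, so the completion is balanced and Lemma~\ref{lem:completion} bounds the GIR.

    Let $S_a$ be the union of the free nodes taken by $a$, so that $A_a=B_a\cup S_a$.
    Fix agents $a\neq b$, and write $u:=v_a(B_a)$.
    Then $v_a(A_a)=u+v_a(S_a)$.

    \textbf{Case 1: $a<b$.}
    Agent $a$ values her $t$-th pick at least as much as the $(t+1)$-st pick of $b$.
    She values the first pick of $b$ at most $u$, by Lemma~\ref{lem:values}(i).
    Hence $v_a(S_b)\leq v_a(S_a)+u$.
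    Lemma~\ref{lem:values}(iii) gives $v_a(B_b)\leq u$, so
    \[
        v_a(A_b)\leq2u+v_a(S_a)\leq2v_a(A_a).
    \]

    \textbf{Case 2: $a>b$.}
    Agent $a$ picks before $b$ in every round, so $v_a(S_b)\leq v_a(S_a)$.
    If $B_b=\{g\}$, then $v_a(A_b\setminus\{g\})=v_a(S_b)\leq v_a(A_a)$.
    Otherwise, $a$ values each child of $B_b$ at most $u$ by Lemma~\ref{lem:values}(ii), and again $v_a(A_b)\leq2u+v_a(S_a)\leq2v_a(A_a)$.
\end{proof}

The MMS entry in Table~\ref{tab:results} follows.
After one suitable good is removed from each of the other bundles, agent $a$ values all remaining goods at most $(2n-1)v_a(A_a)$, and some part of her MMS partition avoids the $n-1$ removed goods.

\subsection{Subadditive Valuations}

For subadditive valuations, we replace RR by swaps of minimal envied sets, an idea of Chaudhury, Kavitha, Mehlhorn, and Sgouritsa~\cite{CKMS21}.
We do not claim a polynomial running time for this variant.

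\begin{theorem}\label{thm:subadditive}
    For subadditive valuations, there is a mechanism that returns a complete $\frac15$-EF1 allocation and has $\gir(c)\leq L$ for every $c\geq1$.
\end{theorem}

\begin{proof}
    By Lemma~\ref{lem:completion}, it suffices to find a balanced completion that is $\frac15$-EF1.
    We identify a collection of free nodes with its union when we evaluate it, and we make all choices by a fixed rule.

    Each agent $a$ holds a collection $S_a$ of free nodes, which is initially empty.
    Call a collection $T$ of at most $h$ unassigned free nodes \emph{envied} if $v_a(T)>v_a(S_a)$ for some agent $a$.
    While an envied collection exists, take an inclusion-minimal one and give it to an agent who envies it, whose previous collection becomes unassigned.
    Each step increases $\sum_a v_a(S_a)$, so the process stops.
    Then give each agent $b$ a collection $R_b$ of unassigned free nodes, so that all free nodes are assigned and $|S_b|+|R_b|\leq h$.
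    This is possible by Lemma~\ref{lem:count}.
    Let $A_b$ be the union of $B_b$ and the nodes in $S_b$ and $R_b$.

    Fix agents $a\neq b$, and write $w:=v_a(A_a)$.
    By monotonicity, $v_a(B_a)\leq w$ and $v_a(S_a)\leq w$.
    The collection $R_b$ was not envied when the process stopped, so $v_a(R_b)\leq w$.

    If $S_b$ is nonempty, it was minimal when it was assigned, and $v_a(S_a)$ has not decreased since then.
    So $a$ values $S_b$ without any one of its nodes at most $w$.
    She values that node at most $w$ by Lemma~\ref{lem:values}(i).
    Hence $v_a(S_b)\leq2w$.

    If $B_b=\{g\}$, then $v_a(A_b\setminus\{g\})\leq3w$.
    Otherwise, $v_a(B_b)\leq2w$ by Lemma~\ref{lem:values}(ii), and $v_a(A_b)\leq5w$.
\end{proof}

\subsection{Comparison with Round-Robin}

The lower bound of $c+1$ for RR in~\cite{HTYZ25} uses exponentially many goods, so it cannot be compared directly with a bound that depends on $m$.
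The next example shows that linear growth occurs already with $n^2$ goods, where $L=1+\lceil\log_2 n\rceil$.

\begin{proposition}\label{prop:rr}
    For $n$ additive agents and $m=n^2$ goods, $\gir_{\mathrm{RR}}(n)\geq n/3$.
\end{proposition}

\begin{proof}
    Let the goods be $g_1,\ldots,g_n$, a set $S$ of $n$ further goods, and $n(n-2)$ others.
    Agent $a$ has value $2$ for $g_a$, value $1$ for each good in $S$, and value $n$ for $g_{a-1}$ if $a\geq2$.
    All other values are $0$.
    RR lets the agents pick in the order $1,\ldots,n$ for $n$ rounds.

    Under truthful reports, agent $a$ takes $g_a$ in the first round and a good of $S$ in the second, so her utility is $3$.
    Now let agent $1$ rank $S$ first, and let each agent $a\geq2$ rank $g_{a-1}$ first and $S$ last.
    Each agent $a\geq2$ takes $g_{a-1}$ in the first round.
    These agents make $n(n-1)$ picks in total, which is the number of goods outside $S$, so agent $1$ receives all of $S$.
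    Every agent now has utility at least $n$.
\end{proof}

\section{Discussion and Future Directions}

We have shown that deterministic mechanisms can be fair and resist coalitions of any size at a cost that is logarithmic in the number of goods per agent.
The cost can be paid in discarded value, or in incentives together with a factor of two in envy.

The main remaining question is whether a complete and exactly EF1 mechanism can have a polylogarithmic GIR.
Our proof does not reach this case.
Theorem~\ref{thm:blocking} lets us hand out free nodes, but exact EF1 may require moving goods out of a winner's hull.
A colluder could then obtain such a good without displacing anyone, and the counting argument breaks down.

We have proved no lower bounds for general mechanisms, and we do not determine the best dependence on $m$ in Theorems~\ref{thm:partial} and~\ref{thm:complete}.
It would also be interesting to remove the factor $n$ from the truthful MMS guarantee in Corollary~\ref{cor:shares}.
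Finally, RR has a better bound than the Completed Auction against small coalitions, and one may ask for a single fair mechanism with $\gir(c)=O(\min\{c,L\})$.

\end{document}
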